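\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Leptonic CP Violation and the Size of Non-Standard Neutrino Interactions\\ in the Triplet Seesaw Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive closed-form upper bounds on non-standard neutrino interactions (NSIs) in the triplet seesaw model. An exact sum rule, independent of the neutrino masses and Majorana phases, ties the flavor-diagonal triplet couplings to the flavor-changing ones whenever the Dirac phase $\delta$ violates CP. It implies that the matter parameter $|\varepsilon^m_{ee}|$ and the wrong-sign muon parameter $|\varepsilon^{e\mu}_{e\mu}|$ are below $6.9\times10^{-4}/(|\sin\delta|-0.04)$ for $|\sin\delta|>0.04$, whatever the neutrino mass scale. The underlying inequality is optimal to about 10\% at maximal CP violation. A nearly degenerate spectrum is therefore not enough to produce sizable NSIs. Adding the KamLAND-Zen limit, we obtain for every $\delta$ the bounds $|\varepsilon^m_{ee}|<3.5\times10^{-4}$ and $|\varepsilon^{e\mu}_{e\mu}|<4.1\times10^{-4}$, and we show that no NSI parameter of the model exceeds $5.3\times10^{-4}$. At least a fraction $32J^2$ of the dilepton decays of the doubly charged Higgs must have mixed flavor, where $J$ is the Jarlskog invariant.
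\end{abstract}

\maketitle

\section{Introduction}

Heavy particles that couple to lepton doublets can modify neutrino production and propagation through the operators
\begin{equation}\label{eq:LNSI}
{\cal L}_{\rm NSI}=-2\sqrt2G_F\,\varepsilon^{\rho\sigma}_{\alpha\beta}
(\overline{\nu_\alpha}\gamma^\mu P_L\nu_\beta)(\overline{\ell_\rho}\gamma_\mu P_L\ell_\sigma)\,.
\end{equation}
In the triplet seesaw model \cite{typeII}, these non-standard interactions (NSIs) are fixed by the neutrino mass matrix $m_\nu$ up to one overall factor. Malinsk\'y, Ohlsson, and Zhang \cite{MOZ} observed that a nearly degenerate (ND) spectrum allows an almost diagonal $m_\nu$, which evades the limits on lepton flavor violating (LFV) decays. They found that $\varepsilon^m_{ee}\equiv\varepsilon^{ee}_{ee}$ and $\varepsilon^{e\mu}_{e\mu}$ can then reach $3\times10^{-3}$.

The NSIs of the model were reconsidered in Refs.~\cite{Huitu,Mandal}. The strongest bound on $|\varepsilon^m_{ee}|$ known to us, about $8\times10^{-4}$, comes from the numerical scan of Mandal {\it et al.}~\cite{Mandal}. The couplings that enter $\varepsilon^{e\mu}_{e\mu}$ also drive muonium conversion, which was studied in Refs.~\cite{Han,Fukuyama}. The usual way to suppress $\mu\to3e$ is to take $(m_\nu)_{e\mu}\simeq0$, and the resulting LFV rates and their dependence on the oscillation parameters have been explored in Refs.~\cite{Chun,Akeroyd,Fukuyama,Ardu,Calibbi}. It is also well known that $\mu\to e\gamma$ limits the overall factor for any Majorana phases \cite{Akeroyd,Chakrabortty,Cheng}, and we will use this fact.

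Here we bound the NSIs analytically over the whole parameter space, with no texture assumption. The new ingredient is a linear sum rule showing that $m_\nu$ cannot approach a diagonal form if CP is violated in oscillations. It yields a nearly optimal bound that needs no information on the absolute neutrino mass.

In Sec.~\ref{sec:model}, we derive the sum rule. Section~\ref{sec:bounds} contains the bounds, followed by solutions that show how far they can be saturated. Experimental consequences are given in Sec.~\ref{sec:effects}, and Sec.~\ref{sec:summary} collects the results.

\section{Neutrino mass matrix and a sum rule for the NSI parameters}\label{sec:model}

We use the model and normalization of Ref.~\cite{MOZ},
\begin{equation}
{\cal L}_\Delta=Y_{\alpha\beta}L_L^{T\alpha}C\,{\rm i}\sigma_2\Delta L_L^\beta+\lambda_\phi\phi^T{\rm i}\sigma_2\Delta^\dagger\phi+{\rm H.c.},
\end{equation}
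with a common mass $m_\Delta$ for the triplet components and no other source of neutrino mass. Tree-level exchange of $\Delta$ gives
\begin{equation}\label{eq:eps}
\varepsilon^{\rho\sigma}_{\alpha\beta}=-y_{\sigma\beta}\,y^*_{\alpha\rho}\,,\qquad y=\sqrt\kappa\,m_\nu\,,
\end{equation}
where $\kappa=m_\Delta^2/(8\sqrt2G_Fv^4\lambda_\phi^2)$ and $v\simeq174$~GeV. It also gives the charged lepton operator
\begin{equation}\label{eq:4l}
{\cal L}_{4\ell}=-\sqrt2G_F\,\varepsilon^{\rho\sigma}_{\alpha\beta}
(\overline{\ell_\alpha}\gamma^\mu P_L\ell_\beta)(\overline{\ell_\rho}\gamma_\mu P_L\ell_\sigma)\,,
\end{equation}
summed over all flavors. The two parameters singled out in Ref.~\cite{MOZ} are
\begin{equation}
|\varepsilon^m_{ee}|=|y_{ee}|^2\,,\qquad|\varepsilon^{e\mu}_{e\mu}|=|y_{ee}y_{\mu\mu}|\,.
\end{equation}

We write
\begin{equation}\label{eq:y}
y_{\alpha\beta}=\sum_iz_iU_{\alpha i}U_{\beta i}\,,\qquad|z_i|^2=\kappa m_i^2\,,
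\end{equation}
and absorb the Majorana phases in the $z_i$. After rephasing the third column, the rows of the standard mixing matrix $U$ are
\begin{align}
U_{ei}&=u_i\,,\nonumber\\
U_{\mu i}&=c_{23}v_i+s_{23}e^{{\rm i}\delta}w_i\,,\nonumber\\
U_{\tau i}&=-s_{23}v_i+c_{23}e^{{\rm i}\delta}w_i\,,\label{eq:U}
\end{align}
in terms of the real orthonormal vectors
\begin{align}
(u_i)&=(c_{12}c_{13},\,s_{12}c_{13},\,s_{13})\,,\nonumber\\
(v_i)&=(-s_{12},\,c_{12},\,0)\,,\nonumber\\
(w_i)&=(-c_{12}s_{13},\,-s_{12}s_{13},\,c_{13})\,.
\end{align}
The opposite convention, $U\to U^*$, changes none of our bounds.

Since $y_{e\alpha}=\sum_iU_{\alpha i}(z_iu_i)$ and $U$ is unitary, the first row of $y$ determines all three $z_i$:
\begin{equation}
z_i=y_{ee}+\frac{U^*_{\mu i}\,y_{e\mu}+U^*_{\tau i}\,y_{e\tau}}{u_i}\,.
\end{equation}
Inserting this into Eq.~\eqref{eq:y} for $y_{\mu\tau}$, we obtain the sum rule
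\begin{equation}\label{eq:sum}
K\,y_{ee}=y_{\mu\tau}-A\,y_{e\mu}-B\,y_{e\tau}\,,
\end{equation}
where
\begin{gather}
K=\sum_iU_{\mu i}U_{\tau i}={\rm i}e^{{\rm i}\delta}\sin2\theta_{23}\sin\delta\,,\label{eq:K}\\
A=\sum_i\frac{|U_{\mu i}|^2U_{\tau i}}{u_i}\,,\quad B=\sum_i\frac{|U_{\tau i}|^2U_{\mu i}}{u_i}\,.
\end{gather}
To evaluate $A$ and $B$, let $t=\tan\theta_{13}$, $k_{12}=2\cot2\theta_{12}/c_{13}$, and $k_{13}=1/t-t$. The sums over $i$ of $v_i^3/u_i$, $v_i^2w_i/u_i$, $v_iw_i^2/u_i$, and $w_i^3/u_i$ equal $k_{12}$, $-t$, $0$, and $k_{13}$, respectively. With $s=s_{23}$ and $c=c_{23}$, this gives
\begin{align}
A&=-sc^2k_{12}+2s^2c\,t\cos\delta+e^{{\rm i}\delta}(s^2c\,k_{13}-c^3t)\,,\nonumber\\
B&=s^2c\,k_{12}+2sc^2t\cos\delta+e^{{\rm i}\delta}(sc^2k_{13}-s^3t)\,.\label{eq:AB}
\end{align}

No mass or Majorana phase appears in $K$, $A$, or $B$. For $\sin\delta\neq0$, a large $y_{ee}$ therefore requires a large off-diagonal entry, even for an arbitrarily degenerate spectrum. That degenerate Majorana neutrinos can retain mixing and CP violation was shown in Ref.~\cite{Branco}; Eq.~\eqref{eq:sum} is a quantitative form of this effect, valid for any spectrum. Multiplying it by $-y_{ee}^*$ gives
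\begin{equation}
K\,\varepsilon^m_{ee}=\varepsilon^{e\tau}_{e\mu}-A\,\varepsilon^{e\mu}_{ee}-B\,\varepsilon^{e\tau}_{ee}\,,
\end{equation}
which expresses the diagonal NSI through the amplitudes of $\tau^-\to e^-e^-\mu^+$, $\mu\to3e$, and $\tau\to3e$.

We also need two quadratic relations. With $H=m_\nu m_\nu^\dagger$, the identity $yy^\dagger=\kappa H$ contains
\begin{gather}
y_{ee}y^*_{e\mu}+y_{e\mu}y^*_{\mu\mu}+y_{e\tau}y^*_{\mu\tau}=\kappa H_{e\mu}\,,\label{eq:off}\\
|y_{\mu\mu}|^2+|y_{\mu\tau}|^2=|y_{ee}|^2+|y_{e\tau}|^2+\kappa D\,,\label{eq:diag}
\end{gather}
where $D=H_{\mu\mu}-H_{ee}$. Both right-hand sides involve the masses only through their splittings:
\begin{align}
H_{e\mu}&=c_{13}\big(s_{12}c_{12}c_{23}\Delta m^2_{21}+s_{13}s_{23}e^{-{\rm i}\delta}\Delta m^2_{ee}\big)\,,\nonumber\\
D&=\sum_{i=2,3}\Delta m^2_{i1}\big(|U_{\mu i}|^2-u_i^2\big)\,,\label{eq:H}
\end{align}
with $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$.

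\section{Bounds on the NSI parameters}\label{sec:bounds}

Four decays suffice for our purposes. At leading order, their branching ratios are \cite{Akeroyd,Calibbi}\footnote{The numerical factors here and in Eq.~\eqref{eq:4l} follow Refs.~\cite{Akeroyd,Calibbi}. They differ from those printed in Ref.~\cite{MOZ}.}
\begin{align}
{\rm Br}(\mu\to e\gamma)&=\frac{27\alpha}{8\pi}\,|\kappa H_{e\mu}|^2\,,\nonumber\\
{\rm Br}(\mu\to3e)&=2\,|y_{ee}y_{e\mu}|^2\,,\nonumber\\
{\rm Br}(\tau^-\to e^-e^-\mu^+)&=2B_\tau|y_{ee}y_{\mu\tau}|^2\,,\nonumber\\
{\rm Br}(\tau^-\to\mu^-\mu^-e^+)&=2B_\tau|y_{\mu\mu}y_{e\tau}|^2\,,
\end{align}
where $B_\tau={\rm Br}(\tau\to e\nu\overline\nu)=0.178$.

The two tau modes receive no photon penguin contribution, but $\mu\to3e$ does. The photon couples equally to left- and right-handed electrons. Hence, if $g$ is the tree-level coefficient and $x$ the photonic one, the general rate formula [Eq.~(II.8) of Ref.~\cite{Ardu}] gives
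\begin{equation}
{\rm Br}(\mu\to3e)\ge2|g+x|^2+|x|^2\ge\tfrac23|g|^2\,.
\end{equation}
We use this weaker inequality, which allows for any cancellation by the penguin. Other higher-order corrections, including the two-loop dipole terms of Ref.~\cite{Ardu}, are not included. Table~\ref{tab:input} lists the resulting limits $b_\gamma$, $b_\mu$, and $b_\tau$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Decay & Limit on Br & Constraint\\ \hline
$\mu\to e\gamma$ & $1.5\times10^{-13}$ \cite{MEG} & $\kappa|H_{e\mu}|\le b_\gamma$\\ \hline
$\mu\to3e$ & $1.0\times10^{-12}$ \cite{SINDRUM} & $|y_{ee}y_{e\mu}|\le b_\mu$\\ \hline
$\tau^-\to e^-e^-\mu^+$ & $1.5\times10^{-8}$ \cite{Belle} & $|y_{ee}y_{\mu\tau}|\le b_\tau$\\ \hline
$\tau^-\to\mu^-\mu^-e^+$ & $1.3\times10^{-8}$ \cite{BelleII} & $|y_{\mu\mu}y_{e\tau}|\le b_\tau$\\ \hline
\end{tabular}
\end{center}
\caption{Experimental input (90\% C.L.). Rounding upward, we take $b_\gamma=4.38\times10^{-6}$, $b_\mu=1.23\times10^{-6}$, and a common value $b_\tau=2.1\times10^{-4}$ for both tau modes.}
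\label{tab:input}
\end{table}

We treat these limits as hard cuts and allow the oscillation parameters to vary independently in the ranges
\begin{gather}
0.275\le s_{12}^2\le0.345\,,\quad0.43\le s_{23}^2\le0.60\,,\nonumber\\
0.0200\le s_{13}^2\le0.0245\,,\quad\Delta m^2_{21}\le8.1\times10^{-5}~{\rm eV}^2,\nonumber\\
|\Delta m^2_{ee}|\ge2.36\times10^{-3}~{\rm eV}^2,\nonumber\\
m^2_{\max}-m^2_{\min}\le2.6\times10^{-3}~{\rm eV}^2.\label{eq:box}
\end{gather}
They contain the $3\sigma$ intervals of Ref.~\cite{NuFIT} (including Super-Kamiokande data) for both mass orderings. By ``best fit'' we mean the normal ordering values $s_{12}^2=0.308$, $s_{23}^2=0.470$, $s_{13}^2=0.02215$, $\Delta m^2_{21}=7.49\times10^{-5}~{\rm eV}^2$, and $\Delta m^2_{31}=2.513\times10^{-3}~{\rm eV}^2$.

In these ranges, $1/7\le t\le0.1585$, $k_{12}\le1.021$, $0.309\le sc^2\le0.374$, $s^2c\le0.380$, and $0.281\le s^3\le0.465$. The triangle inequality applied to Eqs.~\eqref{eq:AB} and \eqref{eq:H} then gives, for every $\delta$,
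\begin{gather}
|A|\le3.1\,,\qquad1.3\le|B|\le3.02\,,\label{eq:ABnum}\\
|H_{e\mu}|\ge1.87\times10^{-4}~{\rm eV}^2,\quad|D|\le1.56\times10^{-3}~{\rm eV}^2.\nonumber
\end{gather}
The limit on $\mu\to e\gamma$ now implies
\begin{gather}
\kappa\le0.0235~{\rm eV}^{-2}\,,\qquad\kappa|D|\le\Lambda\equiv3.7\times10^{-5}\,,\nonumber\\
\kappa\,(m^2_{\max}-m^2_{\min})\le6.2\times10^{-5}\,.\label{eq:kappa}
\end{gather}

\paragraph{Bound for an arbitrary neutrino mass scale:}
Define
\begin{equation}
d=\max(|y_{ee}|,|y_{\mu\mu}|)\,,\qquad\hat\varepsilon=d\,|y_{ee}|\,,
\end{equation}
so that $\hat\varepsilon$ is the larger of $|\varepsilon^m_{ee}|$ and $|\varepsilon^{e\mu}_{e\mu}|$. Our main result is that either $\hat\varepsilon<4\times10^{-4}$, or
\begin{equation}\label{eq:main}
\big(|K|-0.038\big)\,\hat\varepsilon\le1.05\,|B|\,b_\tau+1.18\,|A|\,b_\mu\,.
\end{equation}

To prove this, assume $\hat\varepsilon\ge4\times10^{-4}$ and set
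\begin{equation}
\lambda=\frac d{|y_{ee}|}\,,\quad Q=d\,|y_{e\tau}|\,,\quad S=d\,|y_{\mu\tau}|\,.
\end{equation}
Note that $d^2=\lambda\hat\varepsilon$, $|y_{ee}|^2=\hat\varepsilon/\lambda$, and $d\,|y_{e\mu}|\le\lambda b_\mu$. Multiplying Eq.~\eqref{eq:sum} by $d$ and Eq.~\eqref{eq:off} by $d^2$, we find
\begin{align}
|K|\,\hat\varepsilon&\le S+|B|Q+\lambda|A|\,b_\mu\,,\label{eq:lin}\\
QS&\le\lambda\hat\varepsilon\,\big[b_\gamma+(1+\lambda)b_\mu\big]\,.\label{eq:prod}
\end{align}
Next, we bound $\lambda$, $Q$, and $S$ separately. There are two cases.

(i) If $|y_{\mu\mu}|\ge|y_{ee}|$, then $Q\le b_\tau$ and $S\le\lambda b_\tau$. Equation~\eqref{eq:diag} gives $d^2\le|y_{ee}|^2+b_\tau^2/d^2+\Lambda$. Dividing by $\hat\varepsilon$, we get
\begin{equation}
\lambda\le\frac{1+b_\tau^2/\hat\varepsilon^2}{\lambda}+\frac\Lambda{\hat\varepsilon}\le\frac{1.276}\lambda+0.0925\,,
\end{equation}
and hence $\lambda\le1.18$.

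(ii) If $|y_{\mu\mu}|<|y_{ee}|$, then $\lambda=1$ and $S\le b_\tau$. When $|y_{e\tau}|\le|y_{\mu\tau}|$, we also have $Q\le b_\tau$. Otherwise, Eq.~\eqref{eq:diag} gives $|y_{\mu\mu}|^2\ge|y_{ee}|^2-\Lambda\ge0.9075\,|y_{ee}|^2$. Then $Q\le b_\tau|y_{ee}/y_{\mu\mu}|\le1.05\,b_\tau$.

In both cases, $\lambda\le1.18$, $Q\le1.05\,b_\tau$, and $S\le1.18\,b_\tau$. Since $|B|\ge1.3$, neither $S$ nor $|B|Q$ exceeds $M\equiv1.05|B|b_\tau$. Expanding $(M-S)(M-|B|Q)\ge0$ and using Eq.~\eqref{eq:prod}, we obtain
\begin{align}
S+|B|Q&\le M+\frac{|B|QS}M\nonumber\\
&\le M+\frac{1.18\,(b_\gamma+2.18\,b_\mu)}{1.05\,b_\tau}\,\hat\varepsilon\nonumber\\
&\le M+0.038\,\hat\varepsilon\,.
\end{align}
Together with Eq.~\eqref{eq:lin}, this proves Eq.~\eqref{eq:main}.

Inserting Eq.~\eqref{eq:ABnum} and $\sin2\theta_{23}\ge0.979$, we find for $|\sin\delta|>0.04$
\begin{equation}\label{eq:mainnum}
|\varepsilon^m_{ee}|,\ |\varepsilon^{e\mu}_{e\mu}|\le\frac{6.9\times10^{-4}}{|\sin\delta|-0.04}\,.
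\end{equation}
This also covers the alternative $\hat\varepsilon<4\times10^{-4}$. It holds for both orderings, all Majorana phases, and any value of the lightest neutrino mass. At the best-fit angles and $\delta=\pm90^\circ$, one has $|K|=0.998$, $|A|=2.19$, and $|B|=2.33$, and Eq.~\eqref{eq:main} gives $\hat\varepsilon\le5.4\times10^{-4}$.

Thus, the value $3\times10^{-3}$ of Ref.~\cite{MOZ} requires $|\sin\delta|\le0.27$, which places $\delta$ within $16^\circ$ of a CP-conserving value. For the inverted ordering, such values lie outside the $3\sigma$ range $201^\circ$--$335^\circ$ of Ref.~\cite{NuFIT}.

\paragraph{Bounds for an arbitrary Dirac phase:}
Near CP conservation, information on the mass scale is needed. In this model $|(m_\nu)_{ee}|$ is the mass $m_{\beta\beta}$ measured in neutrinoless double beta decay. The weakest KamLAND-Zen limit, over the nuclear matrix elements used in Ref.~\cite{KamLAND}, is $m_{\beta\beta}<0.122$~eV. The known bound on $\kappa$ then gives at once
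\begin{equation}\label{eq:ee}
|\varepsilon^m_{ee}|=\kappa m_{\beta\beta}^2\le\frac{b_\gamma\,m_{\beta\beta}^2}{|H_{e\mu}|}<3.5\times10^{-4}\,.
\end{equation}
Multiplying Eq.~\eqref{eq:diag} by $|y_{\mu\mu}|^2$ yields
\begin{equation}
|y_{\mu\mu}|^4\le\big(|\varepsilon^m_{ee}|+\Lambda\big)|y_{\mu\mu}|^2+b_\tau^2\,.
\end{equation}
Therefore $|y_{\mu\mu}|^2<4.8\times10^{-4}$, and
\begin{equation}\label{eq:emu}
|\varepsilon^{e\mu}_{e\mu}|<4.1\times10^{-4}\,.
\end{equation}

With this value of $m_{\beta\beta}$, Eqs.~\eqref{eq:ee} and \eqref{eq:emu} are numerically stronger than Eq.~\eqref{eq:mainnum}. However, Eq.~\eqref{eq:ee} depends quadratically on the nuclear matrix element, whereas Eq.~\eqref{eq:main} uses no nuclear or cosmological input. At the best fit with $\delta=\pm90^\circ$, Eq.~\eqref{eq:main} is the stronger bound on $|\varepsilon^m_{ee}|$ once $m_{\beta\beta}\gtrsim0.18$~eV is allowed.

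\paragraph{All other NSI parameters:}
Let $\zeta=\max_i|z_i|^2$. This is the squared operator norm of $y$, so every $|\varepsilon^{\rho\sigma}_{\alpha\beta}|$ is at most $\zeta$. We claim that if $|\varepsilon^m_{ee}|\le X$ for some $X\ge3.5\times10^{-4}$, then
\begin{equation}\label{eq:all}
|\varepsilon^{\rho\sigma}_{\alpha\beta}|\le\zeta\le X+1.8\times10^{-4}\,.
\end{equation}

We may assume $\zeta>5\times10^{-4}$. By Eq.~\eqref{eq:kappa}, $|z_1|\ge0.935\sqrt\zeta$. Since $u_1^2\ge0.638$,
\begin{equation}
|y_{ee}|\ge u_1^2|z_1|-(1-u_1^2)\sqrt\zeta\ge0.23\sqrt\zeta\,.
\end{equation}
The limit on $\mu\to3e$ then gives $\sqrt\zeta\,|y_{e\mu}|\le5.4\times10^{-6}$. It follows that $|y_{e\mu}|^2<10^{-7}$ and, from Eq.~\eqref{eq:off}, that $|y_{e\tau}y_{\mu\tau}|<1.2\times10^{-5}$.

Now let $E=|y_{ee}|^2+|y_{e\tau}|^2$. Multiplying Eq.~\eqref{eq:diag} by $|y_{e\tau}|^2$ gives
\begin{equation}
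|y_{e\tau}|^2(E-\Lambda)\le b_\tau^2+|y_{e\tau}y_{\mu\tau}|^2<4.5\times10^{-8}\,.
\end{equation}
If $E>X+1.1\times10^{-4}$, the two factors on the left would exceed $1.1\times10^{-4}$ and $4.2\times10^{-4}$, which is impossible. Finally, $\kappa m^2_{\min}\le\kappa H_{ee}=E+|y_{e\mu}|^2$, so that
\begin{equation}
\zeta\le E+|y_{e\mu}|^2+6.2\times10^{-5}\le X+1.8\times10^{-4}\,.
\end{equation}
This proves Eq.~\eqref{eq:all}. One may take $X$ from either Eq.~\eqref{eq:mainnum} or Eq.~\eqref{eq:ee}. The latter choice bounds every NSI parameter by $5.3\times10^{-4}$.

\paragraph{Optimality:}
We first show that Eq.~\eqref{eq:main} is nearly saturated. In the degenerate limit, choose the Majorana phases such that $z_i=z\,U^*_{\mu i}/U_{\mu i}$. Unitarity gives $y_{\alpha\mu}=z\,\delta_{\alpha\mu}$, so $y_{e\mu}=y_{\mu\tau}=0$, and the sum rule reduces to $Ky_{ee}=-By_{e\tau}$. Fixing $|z|$ by $|y_{\mu\mu}y_{e\tau}|=b_\tau$, we find
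\begin{equation}\label{eq:sat}
|\varepsilon^{e\mu}_{e\mu}|=\frac{|B|\,b_\tau}{|K|}\,,\qquad
|\varepsilon^m_{ee}|=\frac{|B|\,|\varepsilon^{e\mu}_{e\mu}|}{\sqrt{|B|^2+|K|^2}}\,.
\end{equation}
The only other nonzero LFV decay amplitude at leading order is that of $\tau\to3e$. It obeys $|y_{ee}y_{e\tau}|\le b_\tau$ and is thus allowed by ${\rm Br}(\tau\to3e)<2.5\times10^{-8}$ \cite{BelleII}. Restoring the measured splittings changes $y$ by a relative amount ${\cal O}(\Delta m^2_{31}/m^2_{\min})$, so Eq.~\eqref{eq:sat} is approached as the mass scale grows.

For a given $b_\tau$, no mass-independent bound on $\hat\varepsilon$ from these decays can therefore be smaller than $|B|b_\tau/|K|$. At the best-fit angles and $\delta=\pm90^\circ$, this equals $4.9\times10^{-4}$, to be compared with our bound $5.4\times10^{-4}$. In particular, the growth as $1/|\sin\delta|$ is a property of the model. It continues until muonium conversion or flavor-conserving limits take over.

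The first inequality in Eq.~\eqref{eq:ee} is saturated exactly. Take the normal ordering with $\delta=180^\circ$ and $m_1\ge0.1$~eV, and let $r_i=|U_{ei}U_{\mu i}|$. Then $r_2=r_1+r_3$, and $0.3<r_3/r_1<0.7$ in the ranges \eqref{eq:box}. The largest of the three lengths $m_ir_i$ is $m_2r_2$. They form a triangle provided that
\begin{equation}
(m_2-m_1)\,r_1\le(m_3-m_2)\,r_3\,,
\end{equation}
which holds because $(m_2-m_1)/(m_3-m_2)<0.04$. Hence, there are Majorana phases for which $y_{e\mu}=0$.

Set $\kappa|H_{e\mu}|=b_\gamma$. Since $K=0$, Eqs.~\eqref{eq:sum} and \eqref{eq:off} give
\begin{equation}
|y_{e\tau}|^2=b_\gamma/|B|\,,\qquad|y_{\mu\tau}|^2=|B|\,b_\gamma\,.
\end{equation}
It follows that $m^2_{\beta\beta}=H_{ee}-|H_{e\mu}/B|$, and $m_1$ can be adjusted to give $m_{\beta\beta}=0.122$~eV. Then $\zeta<4.2\times10^{-4}$, and all three-body LFV tau amplitudes are at most $\sqrt{\zeta|B|b_\gamma}<10^{-4}$, well within their limits. The loop-induced rates of $\mu\to3e$ and $\mu$--$e$ conversion are no larger than about ${\rm Br}(\mu\to e\gamma)$ for a TeV-scale triplet \cite{Calibbi}, so they are also allowed. At the best fit, this solution has $|\varepsilon^m_{ee}|=2.9\times10^{-4}$. We do not claim that Eqs.~\eqref{eq:emu} and \eqref{eq:all} are optimal.

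\section{Consequences for a neutrino factory and for the LHC}\label{sec:effects}

\paragraph{Wrong sign muons:}
The decay $\mu^-\to e^-\nu_e\overline{\nu_\mu}$ has the relative rate $|\varepsilon^{e\mu}_{e\mu}|^2$. By Eq.~\eqref{eq:emu}, this is below $1.7\times10^{-7}$, about fifty times less than the rate allowed in Ref.~\cite{MOZ}. A near detector does not see the accompanying neutrino. Summing over its flavor, the total wrong-sign fraction is
\begin{equation}
\sum_\alpha|\varepsilon^{e\mu}_{\alpha\mu}|^2=|y_{\mu\mu}|^2\kappa H_{ee}\le\zeta^2<3\times10^{-7}\,.
\end{equation}
From Eq.~\eqref{eq:4l}, the muonium conversion coupling is $G_{M\overline M}=|\varepsilon^{e\mu}_{e\mu}|G_F/2<2.1\times10^{-4}\,G_F$. The direct limit is $3.0\times10^{-3}\,G_F$ \cite{Willmann}. A signal between these values would exclude the minimal model for $m_{\beta\beta}<0.122$~eV.

\paragraph{Earth matter effects:}
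The matrix $\varepsilon^{ee}_{\alpha\beta}=-y^*_{e\alpha}y_{e\beta}$ that enters the matter Hamiltonian has rank one. Its only nonzero eigenvalue is $-\kappa H_{ee}$, whose modulus is at most $\zeta$. The entire correction, including the off-diagonal entries, is thus below $0.053\%$ of the standard potential. This is almost twenty times smaller than the effect of a 1\% uncertainty in the matter density.

\paragraph{Like-sign di-leptons:}
The fraction of di-lepton decays of $\Delta^{\pm\pm}$ that have mixed flavor is
\begin{equation}
R=\frac{2\big(|y_{e\mu}|^2+|y_{e\tau}|^2+|y_{\mu\tau}|^2\big)}{\sum_i|z_i|^2}\,.
\end{equation}
Consider the linear map
\begin{equation}
(z_1,z_2,z_3)\mapsto\sqrt2\,(y_{e\mu},y_{e\tau},y_{\mu\tau})\,.
\end{equation}
Since $R\le1$ for all complex $z_i$, none of its singular values exceeds one. The smallest singular value is therefore at least the modulus of the determinant.

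The map from the $z_i$ to $(y_{ee},y_{e\mu},y_{e\tau})$ has a determinant of modulus $u_1u_2u_3$. By Eq.~\eqref{eq:sum}, the further map to $(y_{e\mu},y_{e\tau},y_{\mu\tau})$ has one of modulus $|K|$. Their product is $2|J|$, where $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$ is the Jarlskog invariant. Including the factor $(\sqrt2)^3$, we obtain
\begin{equation}
R\ge32J^2\simeq0.036\,\sin^2\delta
\end{equation}
for all masses and Majorana phases, with the last number evaluated at the best-fit angles. Decays into identical leptons may dominate, as suggested in Ref.~\cite{MOZ}, but CP violation in oscillations guarantees a mixed-flavor component.

\section{Summary}\label{sec:summary}

We have shown that the Dirac phase limits the NSIs of the triplet seesaw model independently of the neutrino mass scale. The sum rule \eqref{eq:sum}, combined with four LFV decays, gives the bound \eqref{eq:main}, which is within about 10\% of the best possible one at maximal CP violation. NSIs of $3\times10^{-3}$ require $|\sin\delta|\le0.27$ in addition to an ND spectrum.

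For arbitrary $\delta$, the KamLAND-Zen limit leads to $|\varepsilon^m_{ee}|<3.5\times10^{-4}$ and $|\varepsilon^{e\mu}_{e\mu}|<4.1\times10^{-4}$. These compare with $3\times10^{-3}$ for both in Ref.~\cite{MOZ} and $8\times10^{-4}$ for the former in Ref.~\cite{Mandal}. The first number follows from known relations and recent data, and we have shown that the inequality behind it is saturated. Every other NSI parameter is below $5.3\times10^{-4}$. A measurement of $\delta$ in long baseline experiments will thus also restrict, without any knowledge of the absolute neutrino mass, the NSIs that this model can generate.

\end{document}
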